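\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsopn,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\s}{S}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\ep}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Non naturally reductive Einstein metrics on $\SU(N)$]{An elementary construction of non naturally reductive Einstein metrics on $\SU(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer algebra and no numerical approximation, that $\SU(5)$ admits left-invariant Einstein metrics which are not naturally reductive. The theorem is due to Arvanitoyeorgos, Sakane and Statha. We write an $\Ad(\s(\U(1)\times\U(m)\times\U(n)))$-invariant metric as a modification of the form $-\tr(PXPY)$, with $P$ diagonal. The Einstein condition then reduces to two equations in two unknowns, and a solution is obtained by checking signs on the four sides of a rectangle. The same argument gives $\lfloor N/2\rfloor-1$ pairwise non homothetic metrics of this kind on $\SU(N)$ for every $N\ge5$. It also gives two invariant Einstein metrics, not of Jensen's type, on every complex Stiefel manifold $V_k\bb{C}^N$ with $3\le k\le N-2$.
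\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ whose Ricci tensor is a constant multiple of $g$. The standard reference is \cite{Be}. For invariant metrics on a homogeneous space this condition is a system of algebraic equations, and a variational approach to it is developed in \cite{WZ} and \cite{BWZ}. On a compact Lie group it is not enough to produce a solution, since one also has to tell it apart from the many solutions already known.

In \cite{DZ} J.E. D'Atri and W. Ziller classified the naturally reductive left-invariant metrics on compact simple Lie groups, found many Einstein metrics among them, and asked whether there are any others. K. Mori \cite{M} gave examples on $\SU(N)$ for $N\ge6$, and further groups were treated in \cite{AMS}. The group $\SU(5)$ was settled by A. Arvanitoyeorgos, Y. Sakane and M. Statha in \cite{ASS1}. Their proof reduces the problem to two polynomial equations of degrees $19$ and $13$, computes Gr\"obner bases, and solves numerically an equation of degree $50$. They also treat $\SU(4+n)$ and some complex Stiefel manifolds. Their later paper \cite{ASS2} allows any number of diagonal blocks, but all of size at least $2$, so it does not apply to $\SU(5)$. We know of no other proof for this group.

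In the present paper we give a proof which can be checked by hand. Our approach is the following. As in \cite{ASS1}, we split matrices into blocks of sizes $k_1,k_2,k_3$ and consider metrics invariant under $H=\s(\U(k_1)\times\U(k_2)\times\U(k_3))$. We start from the form $-\tr(PXPY)$, where $P$ is a positive diagonal matrix, scalar on each block, and we rescale it on the center and on the simple ideals of the Lie algebra of $H$. For these metrics the Ricci tensor on the two-dimensional center is automatically a multiple of the metric. Three of the remaining equations are linear in the rescaling parameters and have a short explicit solution. If $k_1=1$, only two equations are left. After dividing one of them by a factor which accounts for naturally reductive solutions, we solve them by the Poincar\'e--Miranda theorem.

The choice of $H$, and the idea of solving a linear subsystem first, come from \cite{ASS1}. A topological argument (the mapping degree) was used by I. Chrysikos and Y. Sakane \cite{CS} on the related spaces $\SU(k_1+k_2+k_3)/(\SU(k_1)\times\SU(k_2)\times\SU(k_3))$. The first variation of $-\tr(PXPY)$ at $P=I$ is given by the cubic form of $\fr{su}(N)$, which also underlies Koiso's infinitesimal Einstein deformations of $\SU(N)$ (see \cite{BHMW}). None of the results of these papers is used below.

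\smallskip
Our results for the special unitary group are as follows. The first one is Theorem 1.1 of \cite{ASS1}, in the precise form given there as Theorem 5.3.

\begin{theorem}\label{A}
The Lie group $\SU(5)$ admits two left-invariant Einstein metrics which are not naturally reductive. They are given by non proportional $\Ad(\s(\U(1)\times\U(2)\times\U(2)))$-invariant scalar products.
\end{theorem}

\begin{theorem}\label{B}
For every $N\ge5$ the Lie group $\SU(N)$ admits at least $\lfloor N/2\rfloor-1$ left-invariant Einstein metrics which are not naturally reductive and are pairwise non isometric, even after scaling.
\end{theorem}

In particular, $\SU(4+n)$ has at least two such metrics for $n\ge2$ and at least four for $n\ge6$. This contains Theorem 1.2 of \cite{ASS1}, where four metrics are obtained for $n\ge26$. The metrics used there have blocks $(2,2,n)$, whereas ours always have a block of size $1$.

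\smallskip
For the complex Stiefel manifolds we obtain:

\begin{theorem}\label{C}
Let $m,n\ge2$ and $N=1+m+n$. Then $V_{m+1}\bb{C}^N=\SU(N)/\SU(n)$ admits two non proportional $\Ad(\s(\U(1)\times\U(m)\times\U(n)))$-invariant Einstein metrics which are not of Jensen's type.
\end{theorem}

The case $m=n=2$ is in \cite{ASS1}. The Stiefel metrics with other block sizes found in that paper are not considered here.

\section{The Ricci tensor of a left-invariant metric}

Let $G=\SU(N)$, $\fr g=\fr{su}(N)$ and $Q(X,Y)=-\tr(XY)$. The Killing form of $\fr g$ is $-2NQ$. We identify a left-invariant metric $g$ with a scalar product $g(X,Y)=Q(MX,Y)$ on $\fr g$. If $\{X_\beta\}$ is a $g$-orthonormal basis, then by \cite[7.38]{Be}
\begin{equation}\label{ric}
2\Ric(X,X)=-\sum_\beta g([X,X_\beta],[X,X_\beta])+2NQ(X,X)+\frac12\sum_{\beta,\gamma}g([X_\beta,X_\gamma],X)^2 .
\end{equation}
Let $\{e_\beta\}$ be a $Q$-orthonormal basis with $Me_\beta=\lambda_\beta e_\beta$. We use (\ref{ric}) in the following standard form.

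\begin{lemma}\label{eigen}
Let $MX=\lambda X$ and $Q(X,X)=1$, and put $c_{\beta\gamma}=Q([X,e_\beta],e_\gamma)$. Then
\begin{equation}\label{ric2}
2\Ric(X,X)=\frac12\sum_{\beta,\gamma}c_{\beta\gamma}^2\,
\frac{\lambda^2-(\lambda_\beta-\lambda_\gamma)^2}{\lambda_\beta\lambda_\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Take $X_\beta=e_\beta/\sqrt{\lambda_\beta}$. We have $c_{\beta\gamma}=Q([e_\beta,e_\gamma],X)=-c_{\gamma\beta}$ and $\sum c_{\beta\gamma}^2=2N$. So the right side of (\ref{ric}) is $\sum c_{\beta\gamma}^2\big(-\lambda_\gamma/\lambda_\beta+1+\lambda^2/(2\lambda_\beta\lambda_\gamma)\big)$. Now symmetrize in $\beta$ and $\gamma$.
\end{proof}

\section{Invariant metrics on $\SU(k_1+k_2+k_3)$}

\subsection{Decomposition of the tangent space}
Let $N=k_1+k_2+k_3$, and let $H=\s(\U(k_1)\times\U(k_2)\times\U(k_3))$, with Lie algebra $\fr h$. There is a $Q$-orthogonal decomposition
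\begin{equation}\label{dec}
\fr g=\fr h_0\oplus\fr h_1\oplus\fr h_2\oplus\fr h_3\oplus\fr m_{12}\oplus\fr m_{13}\oplus\fr m_{23}.
\end{equation}
Here $\fr h_i=\fr{su}(k_i)$ lies in the $i$-th diagonal block, and $\fr m_{ij}=\fr m_{ji}$ consists of the elements supported in the blocks $(i,j)$ and $(j,i)$, so that $\dim\fr m_{ij}=2k_ik_j$. The center $\fr h_0$ of $\fr h$ consists of the matrices
$$
Z=\sqrt{-1}\,\diag(z_1I_{k_1},z_2I_{k_2},z_3I_{k_3}),\qquad \sum k_iz_i=0 .
$$
The map $\ad Z$ multiplies the block $(i,j)$ by $\sqrt{-1}(z_i-z_j)$. The non zero summands of (\ref{dec}) other than $\fr h_0$ are irreducible, non trivial and mutually non equivalent $\Ad(H)$-modules. Indeed, the $\fr m_{ij}$ are distinguished by the action of $\fr h_0$, and the $\fr h_i$ by the factor $\SU(k_i)$ which acts on them non trivially.

Let $E_{pq}$ be the matrix units. For $p\ne q$ let $\Pi_{pq}$ be the plane with $Q$-orthonormal basis
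$$
A_{pq}=(E_{pq}-E_{qp})/\sqrt2,\qquad B_{pq}=\sqrt{-1}(E_{pq}+E_{qp})/\sqrt2 .
$$
For distinct $p,q,r$, matrix multiplication gives
$$
[A_{pq},A_{qr}]=\frac{A_{pr}}{\sqrt2},\quad [A_{pq},B_{qr}]=\frac{B_{pr}}{\sqrt2},\quad [A_{pq},B_{pq}]=\sqrt{-1}(E_{pp}-E_{qq}).
$$
Thus $\ad A_{pq}$ interchanges $\Pi_{pr}$ and $\Pi_{qr}$, multiplying $Q$-lengths by $1/\sqrt2$. It annihilates the planes which have no index in $\{p,q\}$.

\subsection{A parametrization of invariant metrics}
Let $y_i>0$, $\xi_i<1$ $(i=1,2,3)$ and $\ep>-1$. We define an $\Ad(H)$-invariant scalar product $g$ by making the summands of (\ref{dec}) orthogonal and setting
\begin{equation}\label{metric}
\begin{aligned}
&g=x_{ij}Q\ \text{ on }\fr m_{ij},\quad x_{ij}=\frac1{y_iy_j};\qquad
g=u_iQ\ \text{ on }\fr h_i,\quad u_i=\frac{1-\xi_i}{y_i^2};\\
&g(Z,Z)=(1+\ep)\sum_i\frac{k_iz_i^2}{y_i^2}\quad\text{for }Z\in\fr h_0 .
\end{aligned}
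\end{equation}
For $\xi_i=\ep=0$ this is $-\tr(PXPY)$ with $P=\diag(y_i^{-1}I_{k_i})$. We put
$$
T=\sum_ik_iy_i^2,\qquad \zeta_i=\Big(k_i-\frac1{k_i}\Big)\xi_i-\frac{\ep}{k_i}.
$$
If $k_i=1$, then $\fr h_i=0$, the parameter $\xi_i$ plays no role, and $\zeta_i=-\ep$.

\section{The Ricci tensor for the metrics (\ref{metric})}

The Ricci tensor is $\Ad(H)$-invariant. By Schur's lemma it makes the summands of (\ref{dec}) orthogonal, and there are numbers $\rho_i,\rho_{ij}$ such that $2\Ric=\rho_i\,g$ on $\fr h_i$ $(i=1,2,3)$ and $2\Ric=\rho_{ij}\,g$ on $\fr m_{ij}$. We choose the basis $\{e_\beta\}$ adapted to (\ref{dec}), using the vectors $A_{pq},B_{pq}$ in each $\fr m_{ij}$.

\subsection{The center part}

\begin{prop}\label{center}
On $\fr h_0$ we have $2\Ric=(1+\ep)T\,g$.
\end{prop}

\begin{proof}
Let $Z\in\fr h_0$. Since $\ad Z$ vanishes on $\fr h$ and preserves each $\fr m_{ij}$, the first two terms of (\ref{ric}) cancel. The element $MZ\in\fr h_0$ has diagonal entries $\sqrt{-1}\,w_i$, where $w_i=(1+\ep)z_i/y_i^2$ up to an additive constant independent of $i$. As $g([X_\beta,X_\gamma],Z)=Q([MZ,X_\beta],X_\gamma)$, the third term gives
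$$
2\Ric(Z,Z)=\sum_{i<j}k_ik_j\frac{(w_i-w_j)^2}{x_{ij}^2}
=(1+\ep)^2\sum_{i<j}(k_iy_i^2)(k_jy_j^2)\Big(\frac{z_i}{y_i^2}-\frac{z_j}{y_j^2}\Big)^2 .
$$
By Lagrange's identity the last sum is $T\sum k_iz_i^2/y_i^2-(\sum k_iz_i)^2$, and $\sum k_iz_i=0$.
\end{proof}

\subsection{The diagonal part}

\begin{prop}\label{diagonal}
We have
\begin{align}
\rho_i&=\frac{k_iy_i^2}{1-\xi_i}+(1-\xi_i)(T-k_iy_i^2)\qquad(k_i\ge2),\label{ri}\\
\rho_{ij}&=T-N(y_i-y_j)^2+\zeta_iy_j^2+\zeta_jy_i^2 .\label{rij}
\end{align}
\end{prop}

\begin{proof}
We apply Lemma \ref{eigen} to $X=A_{pq}$.

Suppose first that $p$ and $q$ lie in block $i$. Then $\ad X$ preserves $\fr h_i$ and the two modules $\fr m_{ij}$, and vanishes on the other summands. The sum of the $c_{\beta\gamma}^2$ over $\fr h_i$ is $2k_i$, because the Killing form of $\fr{su}(k_i)$ is $-2k_iQ$. The sum over $\fr m_{ij}$ is $2k_j$, because each of the planes $\Pi_{pr},\Pi_{qr}$ with $r$ in block $j$ contributes $1$. Hence $2\Ric(X,X)=k_i+\sum_{j\ne i}k_ju_i^2/x_{ij}^2$, and division by $u_i$ gives (\ref{ri}).

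Now let $p$ lie in block $i$ and $q$ in block $j\ne i$, and let $l$ be the third block. Then $\ad X$ maps $\fr m_{il}$ and $\fr m_{jl}$ into each other, and likewise $\fr m_{ij}$ and $\fr h$. The sum of the $c_{\beta\gamma}^2$ with $e_\beta\in\fr m_{il}$ and $e_\gamma\in\fr m_{jl}$ is $k_l$. For $e_\beta\in\fr h$ and $e_\gamma\in\fr m_{ij}$ the fraction in (\ref{ric2}) equals $2-\lambda_\beta/x_{ij}$. Counting both orders of each pair, we get
\begin{equation}\label{step}
2\Ric(X,X)=k_l\,\frac{x_{ij}^2-(x_{il}-x_{jl})^2}{x_{il}x_{jl}}+2S_Q-\frac{S_g}{x_{ij}},
\end{equation}
where $S_Q$ and $S_g$ are the sums of the squared lengths of the vectors $[X,e_\gamma]$, $e_\gamma\in\fr m_{ij}$, with respect to $Q$ and $g$ respectively.

Among the planes in $\fr m_{ij}$, there are $k_i-1$ which $\ad X$ maps into $\fr h_i$ and $k_j-1$ which it maps into $\fr h_j$. Each of them contributes $1$ to $S_Q$. The only other non zero bracket is $\sqrt{-1}(E_{pp}-E_{qq})$. Its components in $\fr h_i$ and $\fr h_j$ have squared $Q$-lengths $1-1/k_i$ and $1-1/k_j$, and its component in $\fr h_0$ has $z_i=1/k_i$, $z_j=-1/k_j$, $z_l=0$. Therefore $S_Q=k_i+k_j$ and
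$$
S_g=\sum_{a=i,j}\Big[\Big(k_a-\frac1{k_a}\Big)u_a+\frac{1+\ep}{k_ay_a^2}\Big]
=\frac{k_i-\zeta_i}{y_i^2}+\frac{k_j-\zeta_j}{y_j^2}.
$$
Dividing (\ref{step}) by $x_{ij}$ we obtain
$$
\rho_{ij}=k_l\big(y_l^2-(y_i-y_j)^2\big)+2(k_i+k_j)y_iy_j-(k_i-\zeta_i)y_j^2-(k_j-\zeta_j)y_i^2,
$$
which is (\ref{rij}).
\end{proof}

By Propositions \ref{center} and \ref{diagonal}, the metric $g$ is Einstein if and only if
\begin{align}
&\zeta_iy_j^2+\zeta_jy_i^2=N(y_i-y_j)^2+\ep T\qquad(i<j),\label{lin}\\
&\Phi_i:=\xi_i\big[k_iy_i^2-(1-\xi_i)(T-k_iy_i^2)\big]-\ep(1-\xi_i)T=0\qquad(k_i\ge2).\label{quad}
\end{align}
Here we used that $\Phi_i=(1-\xi_i)\big(\rho_i-(1+\ep)T\big)$.

\section{Non naturally reductive Einstein metrics on $\SU(1+m+n)$}

\subsection{Naturally reductive metrics}
We need the following part of the classification of D'Atri and Ziller (see also the account in \cite[Section 3]{GS}).

\begin{theorem}[\cite{DZ}]\label{DZ}
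If a left-invariant metric $g$ on $\SU(N)$ is naturally reductive, then there is a subalgebra $\fr l\subset\fr g$ such that $g$ is $\ad(\fr l)$-invariant and $g$ is a multiple of $Q$ on the $Q$-orthogonal complement of $\fr l$.
\end{theorem}

\begin{prop}\label{notnr}
Suppose that $x_{12},x_{13},x_{23}$ in $(\ref{metric})$ are pairwise distinct. Then the subalgebra $\fr k=\{X\in\fr g: g\text{ is }\ad X\text{-invariant}\}$ equals $\fr h$, and $g$ is not naturally reductive.
\end{prop}

\begin{proof}
The space $\fr k$ is $\Ad(H)$-invariant and contains $\fr h$, so it is the sum of $\fr h$ and some of the $\fr m_{ij}$. Suppose that $\fr m_{ij}\subset\fr k$, and take $A_{pq}\in\fr m_{ij}$. Then $\ad A_{pq}$ commutes with $M$ and maps $\fr m_{il}$ non trivially into $\fr m_{jl}$. This forces $x_{il}=x_{jl}$, which is excluded. So $\fr k=\fr h$. If $g$ were naturally reductive, the subalgebra $\fr l$ of Theorem \ref{DZ} would lie in $\fr h$. Its complement would contain all the $\fr m_{ij}$, and all the $x_{ij}$ would be equal.
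\end{proof}

\subsection{Existence of Einstein metrics}\label{exist}
From now on we take
$$
(k_1,k_2,k_3)=(1,m,n),\quad m,n\ge2,\qquad (y_1,y_2,y_3)=(1,s,t),
$$
and we write $\xi=\xi_2$, $\eta=\xi_3$. Then $T=1+ms^2+nt^2$ and $\zeta_1=-\ep$. The equations (\ref{lin}) for the pairs $(1,2)$ and $(1,3)$ read
$$
\zeta_2=N(s-1)^2+\ep(T+s^2),\qquad \zeta_3=N(1-t)^2+\ep(T+t^2).
$$
We substitute these in the equation for $(2,3)$ and use the identity
$$
(s-t)^2-t^2(s-1)^2-s^2(1-t)^2=2st(s-1)(1-t).
$$
It follows that (\ref{lin}) is solved by
\begin{equation}\label{sol}
\begin{aligned}
\ep&=\frac{2Nst(s-1)(1-t)}{D},\qquad D=T(s^2+t^2-1)+2s^2t^2,\\
\Big(m-\frac1m\Big)\xi&=N(s-1)^2+\ep\Big(T+s^2+\frac1m\Big),\\
\Big(n-\frac1n\Big)\eta&=N(1-t)^2+\ep\Big(T+t^2+\frac1n\Big).
\end{aligned}
\end{equation}
We use (\ref{sol}) to define $\ep,\xi,\eta$ as functions on the region $s,t>0$, $(s-1)(1-t)\ge0$. There $\max(s,t)\ge1$, so $D>0$ and $\ep,\xi,\eta\ge0$. It remains to find a common zero of
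\begin{align*}
\Phi_2&=\xi\big[ms^2-(1-\xi)(1+nt^2)\big]-\ep(1-\xi)T,\\
\Phi_3&=\eta\big[nt^2-(1-\eta)(1+ms^2)\big]-\ep(1-\eta)T .
\end{align*}
Since $\ep\ge0$, these formulas show that
\begin{equation}\label{pos}
\xi\ge1\ \Longrightarrow\ \Phi_2>0,\qquad\qquad \eta\ge1\ \Longrightarrow\ \Phi_3>0 .
\end{equation}
Hence at a common zero we have $\xi,\eta<1$, and (\ref{metric}) is positive definite.

Both $\ep$ and $\xi$ are divisible by $s-1$. So $F=\Phi_2/(s-1)$ extends continuously to the line $s=1$.

\begin{lemma}\label{sides}
In the above region the following hold.
\begin{itemize}
\item[(1)] If $t\ne1$, then $F(1,t)$ has the sign of $t-1$.
\item[(2)] If $s=2$ or $s=1/N$, then $\xi>1$. If $t=2$ or $t=1/N$, then $\eta>1$.
\item[(3)] If $n\le m+1$, then there is $t_0\in(1/N,1)$ such that $\Phi_3(s,t_0)<0$ for all $s\in[1,2]$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) At $s=1$ we have $\xi=0$, and (\ref{sol}) gives
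$$
F(1,t)=\frac{2Nt(1-t)}{D}\left[\frac{(T+1+1/m)(m-1-nt^2)}{m-1/m}-T\right].
$$
Here $T>m+1$, so $T+1+1/m<T(m+1)/m$. Thus the numerator in the bracket is less than $T(m^2-1)/m$, and the bracket is negative.

(2) We have $N(2-1)^2>N(1-1/N)^2>N-2>\max(m,n)$. Now use (\ref{sol}) and $\ep\ge0$.

(3) On the compact rectangle $[1,2]\times[1/N,1]$ the function $D$ has a positive lower bound, and both $s-1$ and $1-t$ are at most $s-t$. By (\ref{sol}) there is a constant $C$ such that $\eta\le C(1-t)(s-t)$ on this rectangle. Choose $t_0\in(1/N,1)$ with $5C(1-t_0)<1$. For $t=t_0$ and $1\le s\le 2$ we obtain
$$
\eta(1+ms^2)\le5m\eta<m(s-t)\le m(s^2-t^2)\le1+ms^2-nt^2,
$$
where the last step uses $n\le m+1$. So $nt^2<(1-\eta)(1+ms^2)$, and in particular $\eta<1$. Since $\eta>0$ and $\ep\ge0$, it follows that $\Phi_3<0$.
\end{proof}

We recall the Poincar\'e--Miranda theorem \cite{Mi} in the plane. Let two functions be continuous on a closed rectangle. Suppose that the first is negative on the left side and positive on the right side, or conversely, and that the second has the same property for the bottom and top sides. Then the two functions have a common zero.

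\begin{theorem}\label{main}
Let $m\ge2$ and $2\le n\le m+1$. Then $\SU(1+m+n)$ admits an Einstein metric $g_{m,n}$ of the form $(\ref{metric})$ with $x_{12}<x_{23}<x_{13}$. This metric is not naturally reductive.
\end{theorem}

\begin{proof}
Consider the rectangle $1\le s\le2$, $1/N\le t\le t_0$. By Lemma \ref{sides} and (\ref{pos}), the signs on its sides are as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$s=1$ & $s=2$ & $t=1/N$ & $t=t_0$\\
\hline
$F<0$ & $F>0$ & $\Phi_3>0$ & $\Phi_3<0$\\
\hline
\end{tabular}
\end{center}
Hence $F$ and $\Phi_3$ have a common zero $(s,t)$, and $t<1<s$. At this point (\ref{lin}) and (\ref{quad}) hold, so (\ref{metric}) is an Einstein metric. Finally,
$$
x_{12}=\frac1s\ <\ x_{23}=\frac1{st}\ <\ x_{13}=\frac1t ,
$$
and Proposition \ref{notnr} applies.
\end{proof}

\subsection{The case of $\SU(5)$}

\begin{proof}[Proof of Theorem \ref{A}]
The first metric is $g_{2,2}$. The permutation matrix which exchanges the two blocks of size $2$ lies in $\SU(5)$ and normalizes $H$. Conjugating $g_{2,2}$ by it, we obtain a second $\Ad(H)$-invariant Einstein metric which is not naturally reductive. It has $x_{13}<x_{12}$, so it is not proportional to the first.
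\end{proof}

\begin{remark}
The two numerical solutions listed in \cite[Section 5.2]{ASS1} are related by the same exchange of blocks, up to scale. The one with $x_{12}:x_{23}:x_{13}\approx0.5297:0.9618:1$ corresponds to $(s,t)\approx(1.0398,\,0.5508)$. These values are not needed for the proof.
\end{remark}

\subsection{The case of $\SU(N)$}
To distinguish the metrics $g_{m,n}$ we use a theorem of T. Ochiai and T. Takahashi \cite{OT}. It states that, for a left-invariant metric on a compact connected simple Lie group, every isometry in the identity component of the isometry group is the composition of a left and a right translation.

\begin{proof}[Proof of Theorem \ref{B}]
For $n=2,\dots,\lfloor N/2\rfloor$ put $m=N-1-n$. Then $m\ge2$ and $n\le m+1$, so Theorem \ref{main} gives $\lfloor N/2\rfloor-1$ metrics $g_{m,n}$. By \cite{OT} and Proposition \ref{notnr}, the isometry group of $g_{m,n}$ has Lie algebra $\fr g\oplus\fr h$. The summand $\fr g$, which corresponds to the left translations, is its only ideal isomorphic to $\fr g$.

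Let $\varphi$ be an isometry from $g_{m,n}$ to a multiple of $g_{m',n'}$. We may assume that $\varphi(e)=e$. Conjugation by $\varphi$ preserves the group of left translations, so $\varphi$ is an automorphism of $G$. Its differential preserves $Q$, and by Proposition \ref{notnr} it maps $\fr h$ to the corresponding subalgebra $\fr h'$. Therefore it preserves the multiplicity of the smallest eigenvalue of $M$ on $\fr h^\perp$. This multiplicity is $\dim\fr m_{12}=2m$, so $m=m'$.
\end{proof}

\section{Invariant Einstein metrics on the Stiefel manifolds $V_{m+1}\bb{C}^{1+m+n}$}

We keep the notation of Subsection \ref{exist}, with arbitrary $m,n\ge2$. The tangent space of $\SU(N)/\SU(n)$ is $\fr p=\fr h_3^\perp$, and the restriction of (\ref{metric}) to $\fr p$ defines an invariant metric. Its Ricci tensor is $\Ad(H)$-invariant, since $H$ normalizes $\SU(n)$. A metric is of \emph{Jensen's type} (cf. \cite{J}, \cite{ASS1}) if it is a multiple of $Q$ on each of $\fr{su}(m+1)$, $\fr m_{13}\oplus\fr m_{23}$ and their one-dimensional complement in $\fr p$. Such a metric has $x_{13}=x_{23}$, that is, $s=1$.

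Formula (\ref{ric}) remains valid if $\{X_\beta\}$ is a basis of $\fr p$ and the brackets are projected to $\fr p$ (\cite[7.38]{Be}). As $\fr h_3$ commutes with $\fr h_0$, $\fr h_2$ and $\fr m_{12}$, the Ricci tensor on these summands is unchanged. For $X\in\fr m_{i3}$, a pair $e_\beta\in\fr h_3$, $e_\gamma\in\fr m_{i3}$ now occurs only in the Killing form term of (\ref{ric}). So it contributes $2c_{\beta\gamma}^2$ to (\ref{step}), in place of $(2-u_3/x_{i3})c_{\beta\gamma}^2$. This amounts to setting $u_3=0$, or $\eta=1$. Consequently the metric is Einstein if (\ref{sol}) holds together with
$$
\Phi_2=0,\qquad \eta=1 .
$$

\begin{proof}[Proof of Theorem \ref{C}]
By (\ref{sol}), $\eta$ tends to $0$ as $t\to1$, uniformly for $s\in[1/N,2]$ in our region. So for small $\delta>0$ we have $\eta<1$ on the sides $t=1-\delta$ and $t=1+\delta$ of the two rectangles
$$
[1,2]\times[1/N,\,1-\delta],\qquad [1/N,1]\times[1+\delta,\,2]
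$$
in the $(s,t)$-plane. By Lemma \ref{sides}(2), $\eta>1$ on the opposite sides. By Lemma \ref{sides}(1),(2) and (\ref{pos}), in each rectangle $F$ is negative on the left side and positive on the right side. Hence $F$ and $\eta-1$ have a common zero in each rectangle, with $s>1$ in the first and $s<1$ in the second. At these points $\xi<1$ by (\ref{pos}), so we obtain two Einstein metrics. Since $x_{13}/x_{23}=s$, they are not proportional and neither is of Jensen's type.
\end{proof}

\end{document}
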